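\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Op}{\mathcal{O}_{\mathfrak{p}}}
\newcommand{\wf}{\widetilde{f}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Disc}{Disc}

\begin{document}
\title{Minimal and asymptotically minimal Sturm bounds for Siegel modular forms of degrees 2 and 3}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
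For every weight $k$ and every prime, we give an explicit Sturm bound for Siegel modular forms of degree $2$ with exactly $\dim M_k(\Gamma_2)$ elements. In degree $3$ we give one that is independent of the prime and has $(1+O(1/k))\dim M_k(\Gamma_3)$ elements. We also prove, for all primes, the sharp trace bounds $k/3$ in degree $3$ and $k/2$ in degree $4$. The diagonal bound $k/9$ in degree $3$ turns out to be false, and it first fails in weight $44$.
\end{abstract}

\section{Introduction}
A Sturm bound is a finite set of Fourier indices that suffices to test whether a modular form vanishes modulo a prime ideal. It has at least as many elements as the dimension of the space of forms. For elliptic modular forms of level $1$, the bound of Sturm \cite{St} exceeds this minimum by at most one element.

In degree $2$, Sturm bounds were obtained by Poor and Yuen \cite{PYp} and, for $p\ge5$, by Choi, Choie and Kikuta \cite{CCK}. Kikuta and Takemori \cite{KT} treated all primes and all weights. They showed that it suffices to test the indices whose diagonal entries are at most $[k/10]$ for even $k$, or $[(k-5)/10]$ for odd $k$, and that these two numbers cannot be lowered. Their set still contains about $k^3/6000$ classes of indices, whereas the dimension is about $k^3/8640$. In degree $g$, Richter and Westerholt-Raum \cite{RR} proved the diagonal bound $(4/3)^gk/16$. For $p\ge5$ their method gives $2k/15$ in degree $3$ and $8k/45$ in degree $4$.

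Over $\C$, bounds in terms of the trace and of other convex functions go back to Siegel. Poor and Yuen \cite{PYl,PYe} refined them and proved optimality in some cases. It is also known that the least slopes of complex forms of degrees $2$, $3$, $4$ are $10$, $9$, $8$ (see \cite{Gr}). The slope controls only the smallest diagonal entry of an index, so by itself it does not single out a finite set.

In this paper we replace the bound of \cite{KT} by an explicit subset whose size equals the dimension. In degree $3$ we find a polytope whose integral points form a Sturm bound for all primes, and we show that their number is asymptotic to the dimension. We then prove two inequalities valid in every degree. They yield sharp trace bounds in degrees $2$, $3$, $4$, and lower the diagonal bounds in degrees $3$, $4$ to $7k/60$, $5k/36$. All results allow algebraic Fourier coefficients and powers of prime ideals, including those dividing $2\cdot3$.

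The idea of combining the symmetry of the Fourier expansion with Taylor expansions of Jacobi forms \cite{EZ} is due to Aoki \cite{Ao}, who used it in degree $2$ over $\C$. Leading terms modulo $p$ were used in \cite{KKN,KT}. The new steps in degree $3$ are Propositions \ref{prop:curve} and \ref{prop:hex}.

\section{Statement of the results}
Let $\Gamma_g=\mathrm{Sp}_{2g}(\Z)$ act on the Siegel upper half space $\h_g$, and let $M_k(\Gamma_g)$ be the space of Siegel modular forms of weight $k$. Let $\Lambda_g$ be the set of positive semi-definite half-integral matrices of size $g$. For $T\in\Lambda_g$ we denote the diagonal entries by $t_i$ and the other entries by $r_{ij}/2$. When $g=2$ we also write $T=(m,r,n)$ for $(t_1,r_{12},t_2)$. A form $f\in M_k(\Gamma_g)$ has an expansion
\[
f(Z)=\sum_{T\in\Lambda_g}a_f(T)e^{2\pi i\tr(TZ)}.
\]
For a subring $R\subset\C$, let $M_k(\Gamma_g)_R$ be the module of forms with all $a_f(T)\in R$.

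Let $\fp$ be a prime ideal of the ring of integers $\mathcal O$ of a number field, and let $\Op$ be the localization. We call a finite set $S\subset\Lambda_g$ a \emph{Sturm bound} for $M_k(\Gamma_g)$ at the prime number $p$ if the following holds for every number field, every $\fp\mid p$, every $\nu\ge1$ and every $f\in M_k(\Gamma_g)_{\Op}$:
\[
a_f(T)\equiv0\bmod\fp^\nu\ \text{ for all }T\in S
\quad\Longrightarrow\quad
a_f(T)\equiv0\bmod\fp^\nu\ \text{ for all }T .
\]
The space $M_k(\Gamma_g)$ has a basis with integral Fourier coefficients \cite{FC}. Hence every Sturm bound satisfies
\begin{equation}\label{eq:lower}
\#S\ge\dim M_k(\Gamma_g).
\end{equation}

We begin with degree $2$. For even $k$ and integers $m,n$, put $h=6n-k/2$ and
\[
h^*=\begin{cases}
h&\text{if } h\ge0 \text{ and } p\nmid (m-h)/\gcd(12,m-h),\\
h+1&\text{otherwise.}
\end{cases}
\]
Define
\[
S_{k,p}=\{(m,r,n)\in\Z^3\mid 0\le r\le m\le n,\ \ r\ge h,\ \ r\ne h^*\}.
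\]
For odd $k$, define $S_{k,p}=(2,1,3)+S_{k-35,p}$.

\begin{Thm}\label{thm:2}
For every weight $k$ and every prime $p$, the set $S_{k,p}$ is a Sturm bound for $M_k(\Gamma_2)$ at $p$, and
\[
\#S_{k,p}=\dim M_k(\Gamma_2).
\]
\end{Thm}

In degree $3$ only even weights occur. For $T\in\Lambda_3$ put
\begin{gather*}
r=r_{12},\qquad x=t_1-r_{13},\qquad y=t_2-r_{23},\\
\omega=k+2t_1+2t_2-r-12t_3,\qquad c_i=\min(2t_i-r,\ k-10t_i+r)\quad(i=1,2).
\end{gather*}
Let $S^{(3)}_k$ be the set of $T\in\Lambda_3$ such that
\begin{gather}
0\le r\le t_1\le t_2\le t_3,\qquad 10t_2\le k+r,\label{eq:P1}\\
0\le 2x\le c_1+r,\qquad \max(0,x-c_1)\le y\le\min(x,r)+\min(c_2,\omega-2x).\label{eq:P2}
\end{gather}

\begin{Thm}\label{thm:3}
For every even $k$, the set $S^{(3)}_k$ is a Sturm bound for $M_k(\Gamma_3)$ at every prime. As $k\to\infty$ through even integers,
\[
\#S^{(3)}_k=\bigl(1+O(1/k)\bigr)\dim M_k(\Gamma_3).
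\]
\end{Thm}

\begin{Rem}
\begin{enumerate}
\item For even $k$, the inequalities $h\le r\le n$ give $n\le k/10$ on $S_{k,p}$. For odd $k$ it follows that $n\le(k-5)/10$. Thus Theorem \ref{thm:2} contains \cite[Theorem 2.1]{KT}.
\item By \eqref{eq:lower}, the size in Theorem \ref{thm:2} is the least possible, and so is the main term in Theorem \ref{thm:3}.
\item The proof shows that, for every $p$, all but $O(k^5)$ elements of $S_k^{(3)}$ are leading indices of forms modulo $p$. In the language of \cite{LM}, the polytope \eqref{eq:P1}, \eqref{eq:P2} with $k=1$ is a Newton--Okounkov body of the ring of modular forms of degree $3$ modulo $p$.
\end{enumerate}
\end{Rem}

The next theorem involves only the diagonal of $T$.

\begin{Thm}\label{thm:g}
Let $g\ge2$ and $f\in M_k(\Gamma_g)_{\Op}$ with $f\not\equiv0\bmod\fp$. Then $a_f(T)\not\equiv0\bmod\fp$ for some $T$ with $t_1\le\dots\le t_g$ and
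\begin{gather}
12t_g\le k+2(t_1+\dots+t_{g-1}),\label{eq:A}\\
12t_g+\sum_{i=2}^{g-1}\bigl(10-2(g-i)\bigr)t_i-2t_1\le(g-1)k.\label{eq:B}
\end{gather}
\end{Thm}

\begin{Cor}\label{cor:g}
Each of the following conditions on $T$ defines a Sturm bound for $M_k(\Gamma_g)$ at every prime.
\begin{enumerate}
\item $\tr T\le gk/(12-g)$, if $2\le g\le11$. For $g=2,3,4$ the right side is $k/5$, $k/3$, $k/2$.
\item $\max_it_i\le7k/60$ if $g=3$, and $\max_it_i\le5k/36$ if $g=4$.
\item $\max_it_i\le k/9$, if $g=3$ and $k<44$.
\end{enumerate}
\end{Cor}

The trace bounds are sharp up to degree $4$, and the condition $k<44$ cannot be dropped.

\begin{Thm}\label{thm:sharp}
Let $p$ be any prime.
\begin{enumerate}
\item Let $(g,k_0)$ be $(2,10)$, $(3,18)$ or $(4,8)$, and let $k$ be a positive multiple of $k_0$. There is $f\in M_k(\Gamma_g)_\Z$ with $f\not\equiv0\bmod p$ and $a_f(T)=0$ whenever $\tr T<gk/(12-g)$.
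\item There is $f\in M_{44}(\Gamma_3)_\Z$ with $f\not\equiv0\bmod p$ and $a_f(T)=0$ whenever $\max_it_i\le4$. For every $j\ge0$, the form $f^{p^j}$ of weight $k=44p^j$ is nonzero modulo $p$, and its coefficients with $\max_it_i<5k/44$ vanish modulo $p$.
\end{enumerate}
\end{Thm}

\begin{Rem}
We do not determine the best constant for a diagonal bound in degrees $3$ and $4$. By the above it lies in $[5/44,\,7/60]$ for $g=3$ and in $[1/8,\,5/36]$ for $g=4$. Nor do we obtain an explicit bound of size exactly $\dim M_k(\Gamma_3)$.
\end{Rem}

\section{Notation}
We write $\e(z)=e^{2\pi iz}$, $T[v]={}^tvTv$ and $u_+=\max(u,0)$. For $Z=(\tau_{ij})$ put $q_i=\e(\tau_{ii})$ and $q_{ij}=\e(\tau_{ij})$, so that
\[
\e(\tr(TZ))=\prod_iq_i^{t_i}\prod_{i<j}q_{ij}^{r_{ij}}.
\]
Let $\F=\mathcal O/\fp$. A tilde denotes reduction modulo $\fp$, and $\supp\wf$ is the set of $T$ with $a_f(T)\notin\fp\Op$. This set is stable under $T\mapsto T[U]$ for $U\in\mathrm{GL}_g(\Z)$.

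A finite set is a Sturm bound at $p$ as soon as it meets $\supp\wf$ for all $\fp\mid p$ and all $f$ with $\wf\ne0$. Indeed, if $f\not\equiv0\bmod\fp^\nu$, we divide $f$ by the largest power of a uniformizer that divides all its coefficients.

We order $\Lambda_2$ lexicographically by $(m,n,-r)$, and $\Lambda_3$ lexicographically by
\[
(t_1,\ t_2,\ -r_{12},\ t_3,\ -r_{13},\ -r_{23}).
\]
The least element of $\supp\wf$ is the \emph{leading index} of $\wf$. Leading indices add under multiplication.

Finally, put
\[
\theta(u)=(1-u)\prod_{j\ge1}(1-q^ju)(1-q^ju^{-1}).
\]
It satisfies $\theta(qu)=\theta(u^{-1})=-u^{-1}\theta(u)$.

\section{Fourier--Jacobi coefficients}
This section contains the properties of Fourier--Jacobi coefficients on which the proofs rest.

\subsection{Jacobi forms modulo a prime}
Let $f\in M_k(\Gamma_g)_{\Op}$. Fix $i$, and collect the terms of $f$ for which deleting the $i$-th row and column of $T$ gives a fixed matrix $M=(m_{ab})$. We obtain a Jacobi form $\phi(\tau,z)$ on $\h_1\times\C^{g-1}$ of weight $k$ and index $M$. It is a power series in $q=\e(\tau)$ whose coefficients are Laurent polynomials over $\Op$ in the $\zeta_a=\e(z_a)$. For $\gamma=\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right)\in\Gamma_1$ and $J=c\tau+d$ we have
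\[
\phi(\gamma\tau,z/J)=J^k\,\e(cM[z]/J)\,\phi(\tau,z).
\]
Over $\C$ the next lemma follows from the Taylor expansion in $z$ (cf.\ \cite[\S3]{EZ}). To include all primes we use a local parameter that is both modular and $p$-integral.

\begin{Lem}\label{lem:jac}
If $\widetilde\phi$ is divisible by $q^t$, then each of its $q$-coefficients vanishes at $\zeta=(1,\dots,1)$ to order at least $12t-k$.
\end{Lem}

\begin{proof}
Choose $N\in\{2,3\}$ with $N\ne p$. After enlarging the number field we may assume $\e(1/N)\in\mathcal O$. Put $R=\Op[[q^{1/N}]]$. For a single variable $z$ and $\zeta=\e(z)$, let
\[
\vartheta(\tau,z)=-\zeta^{-1/2}\theta(\zeta)\prod_{j\ge1}(1-q^j)^{-2}.
\]
This is the odd Jacobi theta function divided by $\eta^3$, so
\[
\vartheta(\gamma\tau,z/J)=J^{-1}\e(cz^2/2J)\,\vartheta(\tau,z).
\]
For a nonzero row vector $P=(a,b)\in(\frac1N\Z/\Z)^2$ put
\[
U_P(\tau,z)=\zeta^a\,\frac{\vartheta(\tau,z+a\tau+b)}{\vartheta(\tau,a\tau+b)},\qquad s_P=\vartheta/U_P .
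\]
These functions depend only on $(a,b)$ modulo $\Z^2$, and the law for $\vartheta$ gives
\[
U_P(\gamma\tau,z/J)=\e(cz^2/2J)\,U_{P\gamma}(\tau,z),\qquad
s_P(\gamma\tau,z/J)=J^{-1}s_{P\gamma}(\tau,z).
\]
Put
\[
V_P=\prod_iU_P(z_i)^{2m_{ii}}\prod_{i<j}\left(\frac{U_P(z_i+z_j)}{U_P(z_i)U_P(z_j)}\right)^{2m_{ij}},
\]
and expand near $z=0$:
\[
\phi/V_P=\sum_\alpha f_{\alpha,P}(\tau)\prod_is_P(z_i)^{\alpha_i}.
\]
The $f_{\alpha,P}$ are holomorphic on $\h_1$. Since $V_P$ has index $M$, they satisfy $f_{\alpha,P}(\gamma\tau)=J^{k+|\alpha|}f_{\alpha,P\gamma}(\tau)$.

Take $0\le a<1$ and $u=\e(a\tau+b)$. Then $U_P=\zeta^{a-1/2}\theta(u\zeta)/\theta(u)$. Since $p\ne N$, the series $\theta(u)$ is a unit of $R$, and $\zeta^a\in\Z_{(p)}[[\zeta-1]]$. The half-integral powers coming from $\zeta^{-1/2}$ disappear in $s_P$ and in $V_P$. Hence $s_P$ is a power series over $R$ in $\zeta-1$ with first term $\zeta-1$, and $V_P$ is a power series over $R$ in the $\zeta_i-1$ with constant term $1$. In particular $f_{\alpha,P}\in R$.

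We may assume $\widetilde\phi\ne0$. Let $H(q)\prod_i(\zeta_i-1)^{\alpha_i}$ be a nonzero term of the Taylor expansion of $\widetilde\phi$ with $|\alpha|$ minimal. Then $q^t\mid H$, and $\widetilde f_{\alpha,P}=H$ for every $P$. The product $\prod_Pf_{\alpha,P}$ is a modular form for $\Gamma_1$ of weight $(N^2-1)(k+|\alpha|)$, and its reduction is $H^{N^2-1}\ne0$. By Sturm's theorem \cite{St}, the order of this reduction is at most one twelfth of the weight. Thus $12t\le k+|\alpha|$.
\end{proof}

\subsection{Igusa's generators and their initial terms}
Let $g=2$ and $X=q_{12}-2+q_{12}^{-1}$. We write $f\sim P(X)q_1^mq_2^n$ if the difference of the two sides involves only monomials $q_1^{m'}q_2^{n'}$ with $(m',n')>(m,n)$ lexicographically.

We recall the following from Igusa \cite{Ig62,Ig79}; see also \cite[\S4.3]{KT}. The forms of even weight make up the polynomial ring $\C[X_4,X_6,X_{10},X_{12}]$, and those of odd weight are their multiples by $X_{35}$. These five forms and a form $Y_{12}$ of weight $12$ have integral coefficients, and
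\[
X_4\sim1,\quad X_6\sim1,\quad Y_{12}\sim q_2,\quad X_{10}\sim Xq_1q_2,\quad X_{12}\sim(X+12)q_1q_2 .
\]
The leading index of $X_{35}$ is $(2,1,3)$, with coefficient $\pm1$. The forms below also have integral coefficients \cite{Ig79}. Their initial terms follow at once from their definitions.
\begin{align*}
X_{16}&=(X_4X_{12}-X_6X_{10})/12&&\sim q_1q_2,\\
X_{18}&=(X_6X_{12}-X_4^2X_{10})/12&&\sim q_1q_2,\\
X_{24}&=(X_{12}^2-X_4X_{10}^2)/24&&\sim (X+6)(q_1q_2)^2,\\
X_{28}&=(X_4X_{24}-X_{10}X_{18})/6&&\sim (q_1q_2)^2,\\
X_{30}&=(X_6X_{24}-X_4X_{10}X_{16})/6&&\sim (q_1q_2)^2,\\
X_{36}&=(X_{12}X_{24}-X_{10}^2X_{16})/18&&\sim (X+4)(q_1q_2)^3,\\
X_{40}&=(X_4X_{36}-X_{10}X_{30})/4&&\sim (q_1q_2)^3,\\
X_{42}&=(X_{12}X_{30}-X_4X_{10}X_{28})/12&&\sim (q_1q_2)^3,\\
X_{48}&=(X_{12}X_{36}-X_{24}^2)/4&&\sim (X+3)(q_1q_2)^4.
\end{align*}
The same polynomials occur as constant terms of generators of the ring of integral weak Jacobi forms, studied by Gritsenko and Wang \cite{GW}.

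For $m\ge0$ and $h\in\Z$, let $L(m,h)$ be the group of polynomials $\sum_{i=0}^mp_iX^i\in\Z[X]$ such that
\[
p_i=0\ \text{ for } i<h,\qquad 12p_{h+1}=(m-h)p_h .
\]
Here $p_i=0$ for $i<0$ and for $i>m$.

\begin{Lem}\label{lem:init}
Let $0\le m\le n$ and $P\in L(m,h)$. There is $f\in M_{12n-2h}(\Gamma_2)_\Z$ with $f\sim P(X)q_1^mq_2^n$.
\end{Lem}

\begin{proof}
Multiplication by $Y_{12}^{n-m}$ reduces the claim to the case $n=m$. We use induction on $m$. If $P(0)=0$, then either $P=0$, or $m\ge1$ and $P/X\in L(m-1,h-1)$. In the latter case we multiply a form for $P/X$ by $X_{10}$. In general it therefore suffices to realize one element of $L(m,h)$ with the same constant term as $P$. This term can be nonzero only if $h\le-2$ or $h=0$. Write
\[
m=4s+t=3s'+t',\qquad 0\le t\le3,\quad 0\le t'\le2 .
\]

If $h\le-2$, then $L(m,h)$ contains all integral polynomials of degree at most $m$. For $h=-2,-3$, the forms $X_{48}^sX_{12t-2h}$ and $X_{36}^{s'}X_{12t'-2h}$ give the coprime constant terms $3^s$ and $4^{s'}$. Multiplication by powers of $X_4$ settles the smaller $h$.

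If $h=0$, then $12/\gcd(12,m)$ divides $P(0)$. Put $X_0=1$ and consider $X_{48}^sX_{12t}$ and $X_{36}^{s'}X_{12t'}$. Their initial polynomials lie in $L(m,0)$, because the logarithmic derivative of $X+12/i$ at $0$ is $i/12$. Their constant terms have no prime factor other than $2$ and $3$. The first has the same $2$-part as $12/\gcd(12,m)$, and the second has the same $3$-part. Hence their greatest common divisor divides $P(0)$.
\end{proof}

\subsection{The initial coefficient in degree 3}\label{sec:init3}
Let $f\in M_k(\Gamma_3)_{\Op}$ with $\wf\ne0$, and let $T$ be the leading index of $\wf$. We use the quantities $r,x,y,\omega,c_i$ attached to $T$ in Section 2, and put $\mu_i=12t_i-k$. Permutations and sign changes of the basis $e_1,e_2,e_3$, and the substitution $e_2\mapsto e_2-e_1$, show that
\begin{equation}\label{eq:red}
0\le r\le t_1\le t_2\le t_3 .
\end{equation}

Write $q=q_3$, $\xi=q_{12}$ and $\zeta_i=q_{i3}$. The coefficient of $q_1^{t_1}q_2^{t_2}$ in $\wf$ has the form
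\[
\Psi(\xi,\zeta_1,\zeta_2)=\sum_{j=-r}^r\phi_j(\zeta_1,\zeta_2)\,\xi^j,\qquad
\phi_j\in\F[\zeta_1^{\pm1},\zeta_2^{\pm1}][[q]],
\]
and $\phi_r$ has order $t_3$ in $q$. Every index in $\supp\wf$ has first diagonal entry at least $t_1$. If that entry equals $t_1$, the second is at least $t_2$. So Lemma \ref{lem:jac}, applied to the first and second rows, gives
\begin{equation}\label{eq:van}
\Psi\text{ vanishes to order at least $\mu_i$ along }\xi=\zeta_i=1\qquad(i=1,2).
\end{equation}
The substitution $e_3\mapsto e_3+e_2$ gives
\begin{equation}\label{eq:per}
\Psi(\xi\zeta_1,\zeta_1,q\zeta_2)=q^{-t_2}\zeta_2^{-2t_2}\,\Psi(\xi,\zeta_1,\zeta_2).
\end{equation}

We call a Laurent series over a field $L=K((q))$ \emph{analytic} if it converges $q$-adically at all points with coordinates in $\overline L^\times$. The series $\Psi$ and $\phi_j$ are analytic, because the indices are positive semi-definite. So is $\theta$, whose zeros are simple and lie at the powers of $q$. We recall that a nonzero analytic $G(u)$ with $G(qu)=cu^{-d}G(u)$, $c\in L^\times$, has exactly $d$ zeros in $|q|<|u|\le1$, counted with multiplicity \cite{Ro}.

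\begin{Prop}\label{prop:curve}
We have $10t_2\le k+r$.
\end{Prop}

\begin{proof}
The claim is $\mu_2\le r+2t_2$, so we may assume $\mu_2>0$. Let $\alpha,\beta$ be indeterminates, $L=\F(\alpha,\beta)((q))$ and $\lambda=\alpha/\beta$. Put
\begin{gather*}
A(u)=\alpha\,\theta(u/\alpha)\,\theta(u\beta),\qquad B(u)=\beta\,\theta(u/\beta)\,\theta(u\alpha),\\
G(u)=(AB)^r\,\Psi(A/B,\lambda,u^2)=\sum_jA^{r+j}B^{r-j}\phi_j(\lambda,u^2).
\end{gather*}
Then $G$ is analytic. Modulo $q$, the quotient $A/B$ equals
\[
\frac{(\alpha-u)(1-u\beta)}{(\beta-u)(1-u\alpha)} .
\]
As a function of $\beta$ over $\F(\lambda,u)$, this has a pole at $\beta=u$. Hence it is algebraically independent of $\lambda$ and $u^2$. The lowest $q$-coefficient of $\Psi$ therefore survives the substitution, and $G\ne0$.

We have $A(qu)=\lambda u^{-2}A(u)$ and $B(qu)=\lambda^{-1}u^{-2}B(u)$. Applying \eqref{eq:per} twice, we find
\[
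G(qu)=q^{-4t_2}u^{-4r-8t_2}G(u).
\]
Thus $G$ has $4r+8t_2$ zeros in $|q|<|u|\le1$.

By \eqref{eq:van} and \eqref{eq:per}, the function $\Psi(\xi,\lambda,\zeta_2)$ vanishes to order at least $\mu_2$ at $(\xi,\zeta_2)=(1,1)$ and at $(\lambda,q)$. The functional equations of $\theta$ give
\begin{align*}
A&\equiv-u^{-1}\theta(u\alpha)\theta(u\beta)\equiv B&&\bmod (u^2-1),\\
A&\equiv\alpha\,\theta(u\alpha)\theta(u\beta)\equiv\lambda B&&\bmod (u^2-q),
\end{align*}
and $B$ does not vanish at the roots of these two polynomials. Hence $G$ is divisible by $\bigl((u^2-1)(u^2-q)\bigr)^{\mu_2}$. This holds also in characteristic $2$, where the roots are double. Counting zeros gives $4\mu_2\le4r+8t_2$.
\end{proof}

The next proof concerns weak Jacobi forms with an index of rank two. Their structure over $\C$ is described in \cite{WW}; here we need only their periodicity.

\begin{Prop}\label{prop:hex}
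The index $T$ satisfies \eqref{eq:P2}.
\end{Prop}

\begin{proof}
For $i=1,2$ put $a_i=(\mu_i-2r)_+$, so that $c_i=2t_i-r-a_i$. The series $\xi^r\Psi$ is a polynomial of degree $2r$ in $\xi-1$ with leading coefficient $\phi_r$. By \eqref{eq:van}, $\phi_r$ vanishes to order at least $a_i$ along $\zeta_i=1$. The series $\phi_r$ is the reduction of a Jacobi form of index $(t_1,r,t_2)$. By its periodicity, it vanishes to the same order along $\zeta_i=q^j$ for all $j\in\Z$. Hence $\phi_r/(\theta(\zeta_1)^{a_1}\theta(\zeta_2)^{a_2})$ is analytic. We shift its exponents and write
\[
\frac{\zeta_1^{a_1/2}\zeta_2^{a_2/2}\,\phi_r}{\theta(\zeta_1)^{a_1}\theta(\zeta_2)^{a_2}}
=\sum_{j\ge t_3}\ \sum_{\rho}b(j,\rho)\,q^j\zeta_1^{\rho_1}\zeta_2^{\rho_2},
\qquad \rho_i\in\tfrac{a_i}2+\Z .
\]
Define a symmetric matrix $M'$ by $2M'[l]=c_1l_1^2+c_2l_2^2+r(l_1+l_2)^2$. The transformation laws of $\phi_r$ and $\theta$ give, for $l\in\Z^2$,
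\[
b(j,-\rho)=\pm b(j,\rho),\qquad b(j+\rho\cdot l+M'[l],\ \rho+2M'l)=\pm b(j,\rho).
\]
Let $\psi\ne0$ be the coefficient of $q^{t_3}$. Every exponent $\rho$ of $\psi$ then satisfies $|\rho\cdot l|\le M'[l]$. Put
\[
x'=(c_1+r)/2-\rho_1,\qquad y'=(c_2+r)/2-\rho_2 .
\]
Taking $l=(1,0)$, $(0,1)$, $(1,-1)$, we obtain
\begin{equation}\label{eq:hex}
0\le x'\le c_1+r,\qquad 0\le y'\le c_2+r,\qquad -c_1\le y'-x'\le c_2 .
\end{equation}

Now let $\rho$ be the lexicographically largest exponent of $\psi$. Then $r_{i3}=\rho_i+a_i/2$, so $(x',y')=(x,y)$. By symmetry $\rho_1\ge0$. Together with \eqref{eq:hex}, this proves all of \eqref{eq:P2} except the upper bound for $y$.

By Lemma \ref{lem:jac} for $\phi_r$, the order of $\psi$ at $(1,1)$ is at least
\[
\mu_3-a_1-a_2=c_1+c_2+r-\omega .
\]
Here and below, orders of vanishing are taken after multiplying by a monomial that makes the exponents integral. By symmetry, $\zeta_1^{\rho_1}\psi$ is a polynomial in $\zeta_1-1$ of degree $2\rho_1=c_1+r-2x$. Its leading coefficient therefore vanishes at $\zeta_2=1$ to order at least $(c_2+2x-\omega)_+$. The largest and smallest exponents of $\zeta_2$ in that coefficient differ by at least this number. Applying \eqref{eq:hex} to the smallest, we get
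\[
y+(c_2+2x-\omega)_+\le c_2+\min(x,r).
\]
This is the remaining inequality.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{thm:2}}
Let $k$ be even. For fixed $0\le m\le n$, the number of $r$ with $(m,r,n)\in S_{k,p}$ equals the number of $i$ with $0\le i\le m$, $i\ge h$ and $i\ne h+1$. We have
\[
k=10i+12(m-i)+12(n-m)+2(i-h),
\]
and the last summand runs over $0,4,6,8,\dots$. Hence
\[
\sum_{k\text{ even}}\#S_{k,p}\,s^k
=\frac{1}{(1-s^{10})(1-s^{12})^2}\cdot\frac{1-s^{12}}{(1-s^4)(1-s^6)} .
\]
This is the Hilbert series of $\C[X_4,X_6,X_{10},X_{12}]$, so $\#S_{k,p}=\dim M_k(\Gamma_2)$.

For $T=(m,r,n)\in S_{k,p}$ put
\[
P=\begin{cases}
X^r&\text{if } r\ge h+2,\\
X^h\bigl(12+(m-h)X\bigr)/\gcd(12,m-h)&\text{otherwise.}
\end{cases}
\]
In the second case $h\ge0$. In both cases $P\in L(m,h)$, and by the definition of $h^*$ the reduction of $P$ modulo $p$ has degree exactly $r$. Lemma \ref{lem:init} gives $f_T\in M_k(\Gamma_2)_\Z$ whose reduction has leading index $T$. For odd $k$ we multiply the forms of weight $k-35$ by $X_{35}$.

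In either case we have $\dim M_k(\Gamma_2)$ integral forms $f_T$ whose reductions have the distinct leading indices $T\in S_{k,p}$. These reductions are linearly independent over $\F$, so the $f_T$ are an $\Op$-basis of $M_k(\Gamma_2)_{\Op}$. Thus the leading index of every nonzero $\wf$ lies in $S_{k,p}$. \qed

\subsection{Proof of Theorem \ref{thm:3}}
By \eqref{eq:red} and Propositions \ref{prop:curve} and \ref{prop:hex}, the leading index of every nonzero $\wf$ lies in $S_k^{(3)}$. The real solutions of \eqref{eq:P1} and \eqref{eq:P2} form a convex polyhedron $\Pi_k=k\Pi_1\subset\R^6$. It is bounded, since the inequalities imply $t_2\le k/9$ and $\omega\ge0$. Hence $S_k^{(3)}$ is a Sturm bound, and
\[
\dim M_k(\Gamma_3)\le\#S_k^{(3)}\le\vol(\Pi_1)k^6+O(k^5).
\]
For even $k$ it is known \cite{Ta,Ts} that, with Bernoulli numbers $B_{2j}$,
\[
\dim M_k(\Gamma_3)=2k^6\prod_{j=1}^3\frac{(j-1)!}{(2j)!}|B_{2j}|+O(k^5)=\frac{k^6}{720\cdot90720}+O(k^5).
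\]
So the following lemma completes the proof.

\begin{Lem}
We have $720\vol(\Pi_1)=1/90720$.
\end{Lem}

\begin{proof}
Put $c_3=r$. By \eqref{eq:P1}, the numbers $c_1,c_2,c_3$ are nonnegative. For $0\le2x\le c_1+c_3$, the interval for $y$ in \eqref{eq:P2} has length
\[
\bigl(\omega-2x+\min(x,c_1,c_3)\bigr)_+-(\omega-c_2-2x)_+ .
\]
On this range, $2x-\min(x,c_1,c_3)$ rises with slope $1$ from $0$ to $\min(c_1,c_3)$, and then with slope $2$ to $\max(c_1,c_3)$. So the integral of the length over $x$ is
\[
\frac14\Bigl(2\omega_+^2-\sum_{i=1}^3(\omega-c_i)_+^2+(\omega-c_1-c_2-c_3)_+^2\Bigr).
\]
Let $W=k+2t_1-10t_2-r$ be the value of $\omega$ at $t_3=t_2$. Integration over $t_3\ge t_2$ gives $D/144$, where
\[
D=2W_+^3-\sum_{i=1}^3(W-c_i)_+^3+(W-c_1-c_2-c_3)_+^3 .
\]

Next we use $720\vol(\Pi_1)=\int_0^\infty e^{-k}\vol(\Pi_k)\,dk$ and substitute
\[
\alpha=k-10t_2+r,\quad \beta=10(t_2-t_1),\quad \gamma=10(t_1-r),\quad \delta=9r .
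\]
The Jacobian has absolute value $900$, the domain becomes $\R_{\ge0}^4$, and $k=\alpha+\beta+\gamma+\delta$. Therefore
\[
720\vol(\Pi_1)=\frac{\mathbb E[D]}{144\cdot900},
\]
where $\alpha,\beta,\gamma,\delta$ are regarded as independent exponential random variables of mean $1$. In these variables
\begin{gather*}
W=\alpha+\tfrac\gamma5,\qquad W-c_3=\alpha+\tfrac\gamma5-\tfrac\delta9,\\
W-c_1=\max\bigl(\alpha-\tfrac\delta9,\ \tfrac\gamma5-\beta\bigr),\qquad
W-c_2=\max\bigl(\alpha-\tfrac\beta5-\tfrac\delta9,\ \tfrac\gamma5\bigr),\\
(W-c_1-c_2-c_3)_+=\max\bigl(0,\ \alpha-\tfrac\beta5-\tfrac\gamma5-\tfrac\delta3,\ \tfrac\gamma5-\alpha-\beta-\tfrac\delta9\bigr).
\end{gather*}
In the second line the two arguments of each maximum are independent. In the third line at most one argument is positive. For $s>0$, subtracting an independent exponential variable of mean $\lambda$ from $Y$ divides a term $e^{-js}$ of $\Pr(Y>s)$ by $1+j\lambda$. This gives the following coefficients of $\Pr(Y>s)$.
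\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc}
Y&e^{-s}&e^{-5s}&e^{-6s}\\\hline
W&5/4&-1/4&0\\
W-c_1&9/10&1/6&-3/20\\
W-c_2&3/4&1&-3/4\\
W-c_3&9/8&-9/56&0\\
W-c_1-c_2-c_3&25/48&1/56&0
\end{array}
\]
The sum of the rows with weights $2,-1,-1,-1,1$ is $(59/240,\,-125/84,\,9/10)$. We have $\mathbb E[Y_+^3]=\int_0^\infty3s^2\Pr(Y>s)\,ds$ and $\int_0^\infty3s^2e^{-js}ds=6/j^3$. Thus
\[
\mathbb E[D]=6\Bigl(\frac{59}{240}-\frac1{84}+\frac1{240}\Bigr)=\frac{10}7 ,
\]
and $10/(7\cdot144\cdot900)=1/90720$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:g}}
Consider variables $w_{ij}$ for $1\le i<j\le g$. Give $w_{1j}$ the weight $1$ and the other variables the weight $2$. To $\varepsilon\in\{\pm1\}^g$ attach the point $w(\varepsilon)$ with $w_{ij}=0$ if $\varepsilon_i=\varepsilon_j$, and $w_{ij}=1$ otherwise.

\begin{Lem}\label{lem:cut}
If a nonzero polynomial $Q\in\F[w_{ij}]$ vanishes to order at least $\kappa$ at every $w(\varepsilon)$, then its weighted degree is at least $2\kappa$.
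\end{Lem}

\begin{proof}
Put $u_{1j}=w_{1j}^2-w_{1j}$, and $u_{ij}=w_{ij}-w_{1i}-w_{1j}+2w_{1i}w_{1j}$ for $i\ge2$. These polynomials have weighted degree $2$. In any characteristic they form a system of local parameters at each $w(\varepsilon)$. By division we can write $Q=\sum_\beta\ell_\beta u^\beta$, where $\ell_\beta$ is a polynomial in $w_{12},\dots,w_{1g}$ of degree at most $1$ in each variable, and $2|\beta|$ is at most the weighted degree of $Q$.

Choose $\beta$ with $\ell_\beta\ne0$ and $|\beta|$ minimal. Then $\ell_\beta$ is nonzero at some point of $\{0,1\}^{g-1}$. At the corresponding $w(\varepsilon)$ the order of $Q$ is exactly $|\beta|$. Hence $|\beta|\ge\kappa$.
\end{proof}

Let $(t_1,\dots,t_g)$ be the lexicographically least diagonal that occurs in $\supp\wf$. Then $t_1\le\dots\le t_g$. Let $T\in\supp\wf$ have this diagonal. If $v\in\Z^g$ has $v_j=\pm1$, we may replace the $j$-th basis vector by $v$, so $T[v]\ge t_j$. Taking $v=e_j\pm e_i$ and $v=\varepsilon$, we get
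\begin{equation}\label{eq:mink}
|r_{ij}|\le t_i\quad(i<j),\qquad \sum_{i<j}\varepsilon_i\varepsilon_jr_{ij}\ge-(t_1+\dots+t_{g-1}).
\end{equation}

Let $P\ne0$ be the coefficient of $\prod_iq_i^{t_i}$ in $\wf$. Substitute $q_{ij}=w_{ij}/(w_{ij}-1)$ and put
\[
Q=P\prod_{i<j}\bigl(w_{ij}(w_{ij}-1)\bigr)^{t_i}
=\sum_T\widetilde a_f(T)\prod_{i<j}w_{ij}^{\,t_i+r_{ij}}(w_{ij}-1)^{t_i-r_{ij}},
\]
where $T$ runs over the elements of $\supp\wf$ with the given diagonal. By \eqref{eq:mink}, $Q$ is a nonzero polynomial, and the order of each summand at $w(\varepsilon)$ is
\[
\sum_{i<j}(t_i+\varepsilon_i\varepsilon_jr_{ij})\ \ge\ \kappa:=\sum_{i=1}^{g-1}(g-1-i)t_i .
\]

Fix $i$, and write $w_{ji}=w_{ij}$. By the minimality of the diagonal, Lemma \ref{lem:jac} applies to the $i$-th row, with $t=t_i$, for every $M$ with diagonal $(t_j)_{j\ne i}$. So $P$ has order at least $12t_i-k$ in the variables $q_{ij}-1$, $j\ne i$. We have
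\[
w_{ij}-1=(q_{ij}-1)^{-1},\qquad w_{ij}(w_{ij}-1)=q_{ij}(q_{ij}-1)^{-2}.
\]
Hence the total degree of $Q$ in the variables $w_{ij}$, $j\ne i$, is at most
\[
d_i=k-12t_i+2\sum_{j\ne i}\min(t_i,t_j).
\]
The inequality $d_g\ge0$ is \eqref{eq:A}. The weighted degree of $Q$ is at most $d_2+\dots+d_g$, so Lemma \ref{lem:cut} gives
\[
2\kappa\le\sum_{i=2}^gd_i=(g-1)k+2(g-1)t_1+\sum_{i=2}^g\bigl(4(g-i)-12\bigr)t_i .
\]
This is \eqref{eq:B}. \qed

\subsection{Proof of Corollary \ref{cor:g}}
Let $T$ be as in Theorem \ref{thm:g}.

(1) Write the left side of \eqref{eq:B} as $\sum_i\gamma_it_i$. The mean of the $\gamma_i$ is $\bar\gamma=(g-1)(12-g)/g>0$. Since $\gamma_1<0$ and $\gamma_2\le\dots\le\gamma_g$, the sequence $\gamma_i-\bar\gamma$ changes sign once, from negative to positive. As the $t_i$ are nondecreasing, we get $\bar\gamma\tr T\le\sum_i\gamma_it_i\le(g-1)k$.

(2) Put $\sigma=t_1+\dots+t_{g-1}$. By \eqref{eq:A} we have $\sigma\ge6t_g-k/2$. For $g=3$, \eqref{eq:B} implies $12t_3+3\sigma\le2k$, so $30t_3\le7k/2$. For $g=4$ it implies $12t_4+4\sigma\le3k$, so $36t_4\le5k$.

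(3) Let $g=3$ and suppose $9t_3>k$. Then \eqref{eq:B} excludes $t_2=t_3$. So $t_1,t_2\le t_3-1$, and \eqref{eq:A} gives $8t_3+4\le k<9t_3$. Hence $t_3\ge5$ and $k\ge44$. \qed

\subsection{Proof of the sharpness}
We prove Theorem \ref{thm:sharp}. Since $M_k(\Gamma_g)$ has an integral basis, it suffices to find nonzero complex forms with the required vanishing coefficients. The same coefficients then vanish for some integral form whose coefficients have no common factor.

Let $\chi_{18}\in M_{18}(\Gamma_3)$ be the product of the $36$ even theta constants. Its divisor on $\h_3$ is reduced and equals the closure of the hyperelliptic locus. Its expansion is $(q_1q_2q_3)^2$ times a series in $q_1,q_2,q_3$ with nonzero constant term; see \cite{Ig67} and \cite[\S3]{CFG}. For (1) we take powers of $X_{10}$, of $\chi_{18}$, and of the Schottky cusp form of degree $4$ and weight $8$. All diagonal entries of their indices are at least $k/(12-g)$.

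For (2) we need an invariant of ternary quartics. Invariants of degree $24$ vanishing on quartics with three nodes appear in the computations of \cite[Proposition 3.7]{BDLL}. We also need the order of vanishing at double conics, so we give a direct construction. The linear form $\rho_F$ below is, up to a constant, the associated form of \cite{AI}.

\begin{Lem}\label{lem:inv}
There is a nonzero $\mathrm{SL}_3(\C)$-invariant $I$ of degree $24$ of ternary quartics with the following properties. It vanishes at every quartic that is singular at the three coordinate points, and it has multiplicity at least $10$ at every square of a quadratic form.
\end{Lem}

\begin{proof}
Call a quartic $F(x,y,z)$ \emph{good} if $F(x,y,0)$ has discriminant $d(F)\ne0$ and $F(x,y,1)$ has nine distinct critical points $P=(x,y,1)$. These points are then nondegenerate and vary holomorphically with $F$. Let $H(P)\ne0$ be the Hessian determinant of $F(x,y,1)$ at $P$. Since $F_z(P)=4F(P)$, Poisson's formula for the resultant of $F_x,F_y,F_z$ gives
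\[
\Disc(F)=d(F)^3\prod_PF(P)
\]
for a suitable normalization of the discriminant, which has degree $27$. A quartic whose only singularities are ordinary nodes is good in general coordinates. Indeed, the base scheme of its net of polars is the reduced set of nodes, so two general polars meet transversally by Bertini's theorem.

For smooth $F$, the sextics in the ideal $(F_x,F_y,F_z)$ form a hyperplane that does not contain the Hessian determinant of $F$. Let $\rho_F$ be the linear form on sextics that kills this hyperplane and takes the value $108$ on the Hessian determinant. It is regular on the set of smooth quartics, equivariant under $\mathrm{SL}_3(\C)$, and homogeneous of degree $-3$ in $F$. If $F$ is smooth and good, then
\[
\rho_F(G)=\sum_P\frac{G(P)}{F(P)H(P)} .
\]
Indeed, the right side kills the multiples of $F_x$ and $F_y$, and it kills those of $F_z$ by the Euler--Jacobi formula. Moreover, the Hessian determinant of $F$ takes the value $12F(P)H(P)$ at $P$.

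Let $j_F(P,P')$ be the cubic invariant of the binary quartic $F(uP+u'P')$. It is symmetric of bidegree $(6,6)$ in $P,P'\in\C^3$, and it vanishes for $P=P'$. Put
\[
I(F)=\Disc(F)\cdot(\rho_F\otimes\rho_F)(j_F).
\]
This is an invariant rational function of degree $27-6+3=24$. For good $F$ we have
\begin{equation}\label{eq:I}
I(F)=d(F)^3\sum_{P\ne P'}\frac{j_F(P,P')}{H(P)H(P')}\prod_{P''\ne P,P'}F(P'').
\end{equation}
So $I$ is regular at all smooth quartics and all nodal ones. The remaining quartics have codimension at least $2$, and therefore $I$ is a polynomial.

By \eqref{eq:I}, $I$ vanishes at quartics with exactly three nodes. These are dense among the quartics singular at the coordinate points. If $F$ has exactly two nodes $P,P'$, then it is irreducible and $F(uP+u'P')$ is a nonzero multiple of $u^2u'^2$. Then $j_F(P,P')\ne0$, and \eqref{eq:I} gives $I(F)\ne0$.

Finally, let $F=(xy-z^2)^2+\epsilon G$ with $G$ general and $\epsilon\to0$. Then $d(F)=O(\epsilon^2)$. One critical point tends to $(0,0,1)$, and there $F(P)$ and $H(P)$ have nonzero limits. In the local coordinates $x$ and $v=xy-1$, the critical points near the conic are given by $G_x=0$ and $2v+\epsilon G_v=0$. The function $G(x,x^{-1},1)$ has eight simple critical points. By the implicit function theorem they give eight critical points of $F$. At each of them $F(P)=O(\epsilon)$, and $H(P)$ has order exactly $1$ in $\epsilon$. So every term of \eqref{eq:I}, with the factor $d(F)^3$, has order at least $6-2+6=10$. Thus $I$ has multiplicity at least $10$ at $(xy-z^2)^2$. By invariance and semicontinuity, the same holds at every square.
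\end{proof}

We use the cusp form $\chi_{4,0,8}$ of degree $3$ and weight $\mathrm{Sym}^4\otimes\det^8$, whose values are ternary quartics. By Cl\'ery, Faber and van der Geer \cite{CFG}, it has the following properties.
\begin{enumerate}
\item[(a)] At a period matrix of a non-hyperelliptic curve of genus $3$, its value is an equation of the canonical model.
\item[(b)] Its coefficient of $q_1q_2q_3$ has degree at most $2$ in each of the three variables \cite[\S4]{CFG}. So this quartic is singular at the coordinate points.
\end{enumerate}
As in \cite{CFG}, we substitute it into an invariant. The form $I(\chi_{4,0,8})$ has weight $24\cdot8+32=224$, and it is nonzero by (a). When a curve specializes to a smooth hyperelliptic curve, its canonical model specializes to a double conic. Hence $\chi_{4,0,8}$ takes square values on the divisor of $\chi_{18}$. By Lemma \ref{lem:inv},
\[
f=I(\chi_{4,0,8})/\chi_{18}^{10}
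\]
is a nonzero holomorphic form of weight $44$.

Let $\mathfrak m$ be the maximal ideal of $\C(q_{12},q_{13},q_{23})[[q_1,q_2,q_3]]$. By (b) and Lemma \ref{lem:inv}, we have $I(\chi_{4,0,8})\in(q_1q_2q_3)^{24}\mathfrak m$. So $f\in(q_1q_2q_3)^4\mathfrak m$, and every index of $f$ has a diagonal entry at least $5$. This proves the first assertion of (2). For an integral form $f$, the support of $f^{p^j}$ modulo $p$ is $p^j\supp\wf$, which gives the second. \qed

\end{document}
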